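\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Dgm}{\mathcal{P}}
\newcommand{\low}{\operatorname{low}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}

\begin{document}

\title{Computing Multi-Field Persistent Homology without Inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of the theorem of Boissonnat and Maria on
computing the persistence diagrams of a filtered complex over $r$ prime fields
in one matrix reduction. We work modulo the product $Q$ of the primes and
repeat a single step, made of one gcd and two vector updates. The gcd cuts $Q$
into three factors, which correspond to the three cases of the ordinary
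persistence algorithm. No element is inverted and no Chinese remainder
reconstruction is performed. For $m$ simplices the algorithm uses $O(m^3)$
arithmetic operations, however much the diagrams differ from one another. This
implies the output-sensitive bound of Boissonnat and Maria. We also prove a
sharper form of their bound for sparse matrices.
\end{abstract}

\maketitle

\section{Introduction}

The persistence diagram of a filtered complex~\cite{ELZ,ZC} depends on the
field of coefficients, and comparing the diagrams over several prime fields
reveals torsion in integral homology. Boissonnat and Maria~\cite{BM} showed
that the diagrams for given primes $q_1,\dots,q_r$ can all be obtained from one
reduction over the ring $\Z/Q\Z$, where $Q=q_1\cdots q_r$. They bound its cost
in terms of the number of distinct pairs in these diagrams.

The difficulty is that an entry may vanish modulo some of the primes only, so
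that the $r$ reductions choose different pivots. In~\cite{BM} this is handled by
constructing partial identities and partial inverses from the Chinese Remainder
Theorem and B\'ezout's identity, and by attaching to each column a list of pivot
rows with their sets of primes. Cancelling one entry may then require several
earlier columns. The analysis has to follow these sets through two nested while
loops, prove termination, and charge both the column operations and the
non-invertible pivots to the output.

We avoid these steps by two changes. First, reduced columns are filed under
their pivot row. Each field has at most one reduced column with a given pivot
row, so one vector over $\Z/Q\Z$ can hold all $r$ of them, even if they come from
different columns of the matrix. Second, we let each field know its columns only
up to non-zero scalars. A divisor of $Q$ then suffices to switch an operation on
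in some fields and off in the others, and inverses become unnecessary. What
remains is a double loop of fixed length. Its correctness is a check of three
cases, and its cost is read off the loop bounds. The only result we quote in the
proof is the usual pairing theorem over one field.

Several ingredients come from earlier work. Computing modulo $Q$, encoding sets
of primes by divisors of $Q$, and the format of the output are taken
from~\cite{BM}. Elimination by cross-multiplication is classical;
see~\cite{Bareiss}. A triangular table whose diagonal is updated by gcds is
familiar from modular Hermite and Howell forms~\cite{DKT,Howell,SM}, where the
updates use B\'ezout coefficients. Testing for zero in a product of fields by a
gcd is the basis of dynamic evaluation~\cite{D5,HL}. That method splits the
computation into branches, whereas ours never branches.

Other work treats all primes at once. Obayashi and Yoshiwaki~\cite{OY} test
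whether the diagram is independent of the field. Dey and Tinarrage~\cite{DT}
compute the diagrams over all fields with cubic complexity in any fixed
dimension, by reducing over $\mathbb{Q}$ and repairing the result at each
exceptional prime with vineyard-type updates. They solve a larger problem by a
more elaborate method, and we do not use their results. Our contribution is the
step in Algorithm~\ref{algo:main} and the short analysis that it allows.

\section{Background}

We fix notation, and refer to~\cite{EH} for an account of persistent homology.

\subsection{Filtrations and Boundary Matrices}

Let $\K$ be a simplicial complex with simplices $\sigma_1,\dots,\sigma_m$,
ordered so that each $\K_j=\{\sigma_1,\dots,\sigma_j\}$ is a subcomplex. A chain
is identified with its column vector $c$, where $c[i]$ is the coefficient of
$\sigma_i$. For $c\neq0$, let $\low(c)$ be the largest $i$ with $c[i]\ne0$. The
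\emph{boundary matrix} has columns $\partial\sigma_1,\dots,\partial\sigma_m$.
Its column $j$ vanishes in all rows $i\geq j$.

\subsection{Persistence over One Field}

Over a field $\F$, the indexed persistence diagram of $\K$ consists of
\emph{finite pairs} $(i,j)$, with birth $i$ and death $j>i$, and \emph{infinite
pairs} $(i,\infty)$. We write $P_\F$ for the total number of pairs.

To \emph{reduce} a matrix over $\F$ is to transform it until its non-zero columns
have distinct values of $\low$. The allowed operations are adding a multiple of a
column to a later column, and multiplying a column by a non-zero scalar. The
second operation is often omitted. Allowing it changes nothing, since all
scalings can be postponed to the end, where they do not affect $\low$.

\begin{theorem}[Pairing theorem; {\cite{ZC}, \cite[Chapter VII]{EH}}]
\label{thm:pairing}
In any reduction of the boundary matrix over $\F$, with final columns
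$c_1,\dots,c_m$, the finite pairs of the diagram are the pairs $(\low(c_j),j)$
with $c_j\neq0$. Each index $1,\dots,m$ occurs in exactly one pair of the
diagram, finite or infinite.
\end{theorem}

\section{Multi-Field Persistent Homology}

We are given the boundary matrix of $\K$ and a product $Q=q_1\cdots q_r$ of
distinct primes. The letter $q$ always denotes one of these primes, and
$\F_q=\Z/q\Z$. Elements of $\Z/Q\Z$ are stored as integers in $[0,Q)$.

The \emph{label} of a pair is the product of the primes $q$ such that the pair
belongs to the diagram over $\F_q$. The \emph{multi-field persistence diagram}
$\Dgm_r$ of~\cite{BM} is the set of triples $(i,j,t)$, where $(i,j)$ is a finite
or infinite pair with label $t>1$. Let $P_r=|\Dgm_r|$. If $\F$ is any of the $r$
fields, Theorem~\ref{thm:pairing} gives
\begin{equation}\label{eq:size}
  m/2\leq P_\F\leq P_r .
\end{equation}

It is enough to compute the finite triples. Indeed, by the same theorem, the
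label of $(k,\infty)$ is $Q$ divided by the labels of all finite triples in which
$k$ is the birth or the death. This takes two exact divisions per finite triple.

\section{Algorithm for Multi-Field Persistent Homology}
\label{sec:algo}

Let $\A_r$ bound the time of one arithmetic operation on integers of the size of
$Q$, as specified in Section~\ref{sec:model}. This section and the next prove the
following statement.

\begin{theorem}\label{thm:main}
The multi-field persistence diagram can be computed in one pass over the columns
of the boundary matrix, in time $O(m^3\A_r)$. In particular, the time is
\begin{equation}\label{eq:BM}
  O\bigl(\bigl[\,r\,(P_r-P_\F)+P_r^3\,\bigr]\,\A_r\bigr).
\end{equation}
\end{theorem}

The bound~\eqref{eq:BM} is the main result of~\cite{BM}.

\subsection{The Algorithm over One Field}
\label{sec:field}

We first write the usual algorithm in a convenient form. It keeps a table of
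vectors $b_1,\dots,b_m$, initially zero, in which $b_i$ will hold the reduced
column whose $\low$ is $i$. For $j=1,\dots,m$, set $c\leftarrow\partial\sigma_j$.
Then, for $i=j-1,\dots,1$, perform \emph{step $(i,j)$}, which applies one of
three rules:
\begin{itemize}
\item[(a)] if $b_i\neq0$, set $c\leftarrow b_i[i]\,c-c[i]\,b_i$;
\item[(b)] if $b_i=0$ and $c[i]=0$, set $c\leftarrow\lambda c$;
\item[(c)] if $b_i=0$ and $c[i]\neq0$, set $b_i\leftarrow\lambda c$, then
  $c\leftarrow0$, and report $(i,j)$.
\end{itemize}
Here $\lambda$ is any non-zero scalar, and may change from step to step.

By induction, $c$ vanishes in all rows $\geq i$ after step $(i,j)$, and a
non-zero $b_i$ has $\low(b_i)=i$. In rule (a), $b_i$ comes from an earlier column
and $b_i[i]\neq0$, so rules (a) and (b) are allowed column operations. Rule (c)
files $\lambda c$ as the final form of column $j$, in a row not used before. If
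rule (c) never applies to column $j$, its final form is zero. This is therefore a
reduction, and by Theorem~\ref{thm:pairing} it reports exactly the finite pairs.

\subsection{The Algorithm Modulo $Q$}
\label{sec:modQ}

Algorithm~\ref{algo:main} runs the same loops on vectors over $\Z/Q\Z$. For each
row $i$ it also keeps a positive divisor $n_i$ of $Q$, which records the primes
for which that row is still unused. The gcd and the quotients are computed in
$\Z$, with $\gcd(n,0)=n$. The update of $c$ uses the new value of $b_i$.

\begin{algorithm}[ht]
\SetAlgoLined
\KwData{The boundary matrix of $\K$ and the squarefree integer $Q$}
\KwOut{The finite triples of $\Dgm_r$}
$b_i\leftarrow0$ and $n_i\leftarrow Q$ for all $i$\;
\For{$j=1,\dots,m$}{
  $c\leftarrow\partial\sigma_j$\;
  \For{$i=j-1,\dots,1$}{
    $g\leftarrow\gcd(n_i,c[i])$; \quad $t\leftarrow n_i/g$; \quad $n_i\leftarrow g$\;
    $b_i\leftarrow b_i+(Q/t)\,c$\;
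    $c\leftarrow\bigl(b_i[i]+Q/g\bigr)\,c-c[i]\,b_i$\;
    \lIf{$t>1$}{output $(i,j,t)$}
  }
}
\caption{Multi-field persistent homology without inverses.}
\label{algo:main}
\end{algorithm}

\medskip\noindent
{\bf Correctness.} Fix $q$, and write $\equiv$ for congruence modulo $q$. We show
by induction on the steps that, modulo $q$, Algorithm~\ref{algo:main} is a run of
the algorithm of Section~\ref{sec:field}, and that between steps
\begin{equation}\label{eq:inv}
  q\mid n_i\iff b_i\equiv0\qquad\text{for every } i .
\end{equation}
This holds initially. Consider step $(i,j)$, and let $n$ be the value of $n_i$
before it. Since $Q$ is squarefree, $q$ divides exactly one of the three factors
in
\[
  Q=(Q/n)\cdot g\cdot t .
\]
\begin{itemize}
\item If $q\mid Q/n$, then $b_i\not\equiv0$ by~\eqref{eq:inv}, and
  $Q/g\equiv Q/t\equiv0$. So $b_i$ is unchanged and $c$ becomes
  $b_i[i]\,c-c[i]\,b_i$. This is rule (a).
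\item If $q\mid g$, then $q$ divides both $n$ and $c[i]$, so $b_i\equiv0$ and
  $c[i]\equiv0$. As $Q/t\equiv0$, the vector $b_i$ stays zero, and $c$ becomes
  $\lambda c$ with $\lambda=Q/g\not\equiv0$. This is rule (b).
\item If $q\mid t$, then $q$ divides $n$ but not $\gcd(n,c[i])$, so $b_i\equiv0$
  and $c[i]\not\equiv0$. Now $b_i$ becomes $\lambda c$ with
  $\lambda=Q/t\not\equiv0$. As $Q/g\equiv0$, the vector $c$ becomes
  $\lambda c[i]\,c-c[i]\,\lambda c=0$. This is rule (c).
\end{itemize}
After the step, $b_i\equiv0$ holds exactly in the second case, that is, exactly
when $q$ divides the new value $g$ of $n_i$. So~\eqref{eq:inv} is preserved,
which completes the induction.

Thus $(i,j)$ is a pair over $\F_q$ if and only if rule (c) applies at step
$(i,j)$, if and only if $q\mid t$. Hence $t$ is the label of $(i,j)$. \qed

\medskip\noindent
{\bf Representative Cycles.} Let $(i,j,t)$ be output and let $q\mid t$. Modulo
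$q$, the vector $b_i$ does not change after step $(i,j)$. Its final value modulo
$q$ is therefore the reduced column $j$ over $\F_q$, a cycle representing the
pair $(i,j)$. So the table holds the reduced matrices for all $r$ fields.

\section{Complexity Analysis}

\subsection{Arithmetic Model}
\label{sec:model}

We use the model of~\cite[Section 5.1]{BM}. An \emph{arithmetic operation} is an
addition, subtraction or multiplication in $\Z/Q\Z$, or a gcd or exact division
of integers in $[0,Q]$. Each takes time at most $\A_r$. Operations on indices
take constant time.

\subsection{Complexity of the Algorithm}

There are $m(m-1)/2$ steps. Each uses one gcd, three exact divisions and $O(m)$
ring operations, and outputs at most one triple. The infinite triples therefore
cost $O(m^2)$ further operations, and the total time is $O(m^3\A_r)$.
By~\eqref{eq:size} we have $m^3\leq 2m^2P_r\leq 8P_r^3$ and $P_r-P_\F\geq0$.
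This gives~\eqref{eq:BM} and proves Theorem~\ref{thm:main}. \qed

\subsection{Discussion and Limitations}

The inequalities above also cover the finer count of~\cite[Section 5.2]{BM},
which has $m^2P_r$ in place of $P_r^3$. The bound $m^3$ can be much smaller than
either, since there are filtrations and lists of primes with
$P_r=\Omega(m^{3/2}/\sqrt{\log m})$~\cite{DT}.

As in~\cite{BM}, the primes must be chosen beforehand and $\A_r$ grows with $r$.
Our update rescales the whole working column at every step, which may matter in
an implementation. We make no claim about running times in practice.

\section{Complexity in Terms of Index Persistence}

Boissonnat and Maria also bound the cost of a sparse implementation by the
lengths of the intervals~\cite[Section 6]{BM}. Like them, we combine the sparse
analysis of~\cite[Chapter VII]{EH} with the clearing optimization of Chen and
Kerber~\cite{CK}.

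Let $\K$ have dimension at most $d$, with $d\geq1$. Store all vectors, including
the input columns, as sorted lists of non-zero entries. The \emph{sparse variant}
of Algorithm~\ref{algo:main} makes three changes:
\begin{itemize}
\item[(1)] step $(i,j)$ is performed only if $c[i]\neq0$ in $\Z/Q\Z$;
\item[(2)] columns are treated by decreasing dimension, and by increasing index
  within a dimension;
\item[(3)] column $j$ starts with $c\leftarrow(Q/n_j)\,\partial\sigma_j$.
\end{itemize}
Define $\ell_j=j$ if $(j,\infty)$ is a pair over one of the $r$ fields.
Otherwise, let $\ell_j$ be the largest value of $j-i$ among the triples
$(i,j,t)\in\Dgm_r$, or $0$ if there is none.

\begin{theorem}\label{thm:sparse}
The sparse variant computes $\Dgm_r$ in time
$O\bigl(\A_r\,d\sum_{j}\ell_j^2\bigr)$. In particular, the time is
\[
  O\Bigl(\A_r\,d\,\Bigl[\sum_{(i,j,t)\in\Dgm_r,\ j\neq\infty}(j-i)^2
  +\sum_{(i,\infty,t)\in\Dgm_r}i^2\Bigr]\Bigr).
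\]
\end{theorem}

This implies the sparse bound of~\cite{BM}. That bound has the additional term
$\A_r\,r\,(P_r-P_\F)$, and weights each summand by the number of classes, at
least one, into which the pivots of the corresponding column partition the
primes.

\begin{proof}
\emph{The output is unchanged.} The three cases of Section~\ref{sec:modQ} apply
to every step that is performed, so we may argue modulo a fixed $q$. A step
omitted by (1) would only multiply $c$ by a non-zero scalar. Given (1), the
columns of dimension $p$ use only the $b_i$ and $n_i$ with $\dim\sigma_i=p-1$.
Different dimensions thus do not interact, which justifies (2).

When column $j$ is reached, all columns of higher dimension have been treated.
By~\eqref{eq:inv}, $Q/n_j\equiv0$ therefore holds exactly when $j$ is the birth
of a finite pair over $\F_q$. In that case $j$ is not a death, so column $j$
would reduce to zero without altering the table modulo $q$, and (3) sets it to
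zero at once. Otherwise (3) multiplies it by a non-zero scalar.

\emph{Step $(i,j)$ takes $O(d(j-i))$ operations.} We claim that, during this
step, $c$ and $b_i$ are linear combinations over $\Z/Q\Z$ of
$\partial\sigma_{i+1},\dots,\partial\sigma_j$. The incoming $c$ is a multiple of
$\partial\sigma_j$ or was produced by a step $(i',j)$ with $i'>i$. The incoming
$b_i$ is zero or was produced by a step $(i,j')$ with $j'<j$. The step only forms
combinations of these two vectors, so the claim follows by induction. Both lists
thus have at most $(d+1)(j-i)$ entries, and each update is a merge. After the
step, $c$ vanishes in the rows $\geq i$ modulo every $q$, hence modulo $Q$. So
the next row to treat is read from the end of its list.

\emph{Step $(i,j)$ is performed only if $j-i\leq\ell_j$.} If it is performed,
then $c[i]\not\equiv0$ modulo some $q$. By (3), $j$ is not the birth of a finite
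pair over $\F_q$. Either $(j,\infty)$ is a pair over $\F_q$, and $\ell_j=j$, or
some $(k,j)$ is a pair over $\F_q$. In the latter case $c\equiv0$ after step
$(k,j)$, so $i\geq k$ and $j-i\leq j-k\leq\ell_j$.

Column $j$ therefore takes at most $\ell_j$ steps of $O(d\ell_j)$ operations
each. Initialization and the infinite triples add $O(dm)$ operations, plus two
divisions per step at most. Finally, the pairs over one field $\F$ give $P_\F$
distinct indices $j$ with $\ell_j\geq1$, so $m\leq2\sum_j\ell_j^2$. This proves
the first bound. The second follows because each non-zero $\ell_j^2$ is a summand
of the displayed expression, and different indices $j$ use different triples.
\end{proof}

\section{An Example}

Section~\ref{sec:algo} applies equally to filtered cell complexes. Build the
projective plane from a vertex $\sigma_1$, two loops $\sigma_2,\sigma_3$, and two
$2$-cells with $\partial\sigma_4=2\sigma_3-\sigma_2$ and
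$\partial\sigma_5=\sigma_2$. Take $Q=6$, and write vectors by their entries in
rows $2$ and $3$. Only three steps of Algorithm~\ref{algo:main} change anything:
\[
\begin{array}{c|c|ccc|c|c|c}
\text{step} & c\text{ before} & Q/n & g & t & b_i\text{ after} & c\text{ after}
 & \text{output}\\ \hline
(3,4) & (5,2) & 1 & 2 & 3 & (4,4) & (3,0) & (3,4,3)\\
(2,4) & (3,0) & 1 & 3 & 2 & (3,0) & (0,0) & (2,4,2)\\
(2,5) & (1,0) & 2 & 1 & 3 & (5,0) & (0,0) & (2,5,3)
\end{array}
\]
The final vector $b_2$ is the reduced column $4$ modulo $2$, and the reduced
column $5$ modulo $3$. The infinite triples are $(1,\infty,6)$, $(3,\infty,2)$
and $(5,\infty,2)$. They give the expected Betti numbers, $1,1,1$ over $\F_2$ and
$1,0,0$ over $\F_3$.

\begin{thebibliography}{99}

\bibitem{Bareiss}
E.~H. Bareiss.
Sylvester's identity and multistep integer-preserving Gaussian elimination.
\emph{Math. Comp.} 22, 1968.

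\bibitem{BM}
J.-D. Boissonnat and C.~Maria.
Computing persistent homology with various coefficient fields in a single pass.
\emph{J. Appl. Comput. Topol.} 3, 2019. Extended abstract in ESA 2014.
Section numbers refer to arXiv:2001.02960.

\bibitem{CK}
C.~Chen and M.~Kerber.
Persistent homology computation with a twist.
In \emph{27th European Workshop on Computational Geometry}, 2011.

\bibitem{D5}
J.~Della Dora, C.~Dicrescenzo and D.~Duval.
About a new method for computing in algebraic number fields.
In \emph{EUROCAL '85}, Springer, 1985.

\bibitem{DT}
T.~K. Dey and R.~Tinarrage.
Computing integral persistence efficiently.
arXiv:2611.35324, 2026.

\bibitem{DKT}
P.~D. Domich, R.~Kannan and L.~E. Trotter, Jr.
Hermite normal form computation using modulo determinant arithmetic.
\emph{Math. Oper. Res.} 12, 1987.

\bibitem{EH}
H.~Edelsbrunner and J.~Harer.
\emph{Computational Topology: An Introduction}.
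American Mathematical Society, 2010.

\bibitem{ELZ}
H.~Edelsbrunner, D.~Letscher and A.~Zomorodian.
Topological persistence and simplification.
\emph{Discrete Comput. Geom.} 28, 2002.

\bibitem{HL}
J.~van der Hoeven and G.~Lecerf.
Directed evaluation.
\emph{J. Complexity} 60, 101498, 2020.

\bibitem{Howell}
J.~A. Howell.
Spans in the module $(\Z_m)^s$.
\emph{Linear Multilinear Algebra} 19, 1986.

\bibitem{OY}
I.~Obayashi and M.~Yoshiwaki.
Field choice problem in persistent homology.
\emph{Discrete Comput. Geom.} 70, 2023. arXiv:1911.11350.

\bibitem{SM}
A.~Storjohann and T.~Mulders.
Fast algorithms for linear algebra modulo $N$.
In \emph{Algorithms -- ESA '98}, Springer, 1998.

\bibitem{ZC}
A.~Zomorodian and G.~Carlsson.
Computing persistent homology.
\emph{Discrete Comput. Geom.} 33, 2005.

\end{thebibliography}

\end{document}
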